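\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Locally moving groups are almost $\frac{3}{2}$-generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golan Polak proved that an element of Thompson's group $F$ lies in a generating pair as soon as the abelianization allows it. We extend this to locally moving groups of homeomorphisms of the interval. Let $G$ be a finitely generated locally moving group and let $M$ be its minimal normal subgroup. We prove that any $k\geq 2$ non-trivial elements which generate $G$ modulo $M$ have conjugates which generate $G$, unless $G/M$ is free of rank $k$, in which case $G$ is not $k$-generated. We also determine when a single conjugate of a given element is a partner for every member of a finite set. It follows that the rank of $G$ is determined by $G/M$, and that $G$ is $\frac32$-generated if and only if all of its proper quotients are cyclic. The results apply in particular to the Higman--Thompson groups $F_n$ and to all finitely generated Bieri--Strebel groups on $[0,1]$.
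\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{$\frac32$-generated} if each of its non-trivial elements lies in a generating pair. Its \emph{spread} is the supremum of the integers $r$ such that any $r$ non-trivial elements have a common partner, that is, an element which generates the group with each of them. For the \emph{uniform spread}, the partner has to come from a conjugacy class fixed in advance. Finite simple groups are $\frac32$-generated by a theorem of Guralnick and Kantor \cite{GK}. The proper quotients of a $\frac32$-generated group are cyclic, and Burness, Guralnick and Harper \cite{BGH} proved the converse for finite groups. Infinite examples include Thompson's groups $V$ \cite{DH} and $T$ \cite{BHS} and, by recent work of Bleak, Donoven, Harper and Hyde \cite{BDHH}, all finitely generated simple vigorous groups of homeomorphisms of the Cantor set.

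Thompson's group $F$ maps onto $\Z^2$ by $\pi(f)=(\log_2f'(0^+),\log_2f'(1^-))$, so it is not $\frac32$-generated. Golan Polak \cite{G32} showed that this is the only obstruction. More generally, she proved that if $1\neq f\in F$, $\pi(f)=(a,b)$, $\{a,c\}\neq\{0\}$ and $\{b,d\}\neq\{0\}$, then $\la f,g\ra$ contains $[F,F]$ for some $g$ with $\pi(g)=(c,d)$. In \cite{Gspread} she considered a finite set $S\subseteq F$ and an element $g$ such that $\pi(f),\pi(g)$ generate $\Z^2$ for each $f\in S$. She proved that some conjugate of $g$ is a common partner for $S$ if and only if $g$ has no fixed point in $(0,1)$ or some point is moved by all elements of $S$. This line of work rests on the solution of the generation problem in $F$ \cite{G16}, which was recently simplified in \cite{Gcore}. For the Higman--Thompson groups $F_n$, sufficient conditions for generation are given in \cite{GSa}.

In this paper we show that these phenomena depend only on the dynamics of the action. A group $G$ of increasing homeomorphisms of $(0,1)$ is \emph{locally moving} if, for every open interval $I$ and every $x\in I$, some element of $G$ supported in $I$ moves $x$. Examples are the Bieri--Strebel groups defined below, the Lodha--Moore group \cite{LM}, and every group of increasing homeomorphisms which contains one of them. Let $G_c$ be the subgroup of compactly supported elements. Throughout the paper we write
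$$M=[G_c,G_c].$$
If $G$ is locally moving, then $M$ is a non-abelian simple group and is contained in every non-trivial normal subgroup of $G$ (see \cite{BMRT}). For $G=F$ it is the derived subgroup.

\begin{theorem}\label{thm:almost}
Let $G$ be a finitely generated locally moving group such that $G/M$ is not free of rank $2$. If the image of a non-trivial element $f\in G$ lies in a generating pair of $G/M$, then $f$ lies in a generating pair of $G$.
\end{theorem}

If $G/M$ is free of rank $2$, then $G$ has no generating pair at all. Theorem \ref{thm:almost} is a special case of the following criterion. We say that $g_1,\dots,g_k$ \emph{satisfy a relation modulo $M$} if $w(g_1,\dots,g_k)\in M$ for some non-empty reduced word $w$. This is automatic if $k\geq2$ and $G/M$ is solvable.

\begin{theorem}\label{thm:tuples}
Let $G$ be a locally moving group. Let $g_1,\dots,g_k\in G$ be non-trivial, where $k\geq2$, and let $N=\la g_1,\dots,g_k\ra M$. There are $\sigma_1,\dots,\sigma_k\in M$ such that
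$$\la g_1^{\sigma_1},\dots,g_k^{\sigma_k}\ra=N$$
if and only if $N$ is finitely generated and $g_1,\dots,g_k$ satisfy a relation modulo $M$.
\end{theorem}

When one conjugate has to serve several elements, the only new obstruction is a common fixed point. (Fixed points are always taken in $(0,1)$.)

\begin{theorem}\label{thm:spread}
Let $G$ be a locally moving group, let $f_1,\dots,f_r,g\in G$ be non-trivial and let $N_j=\la f_j,g\ra M$. There is $\sigma\in M$ such that $\la f_j,g^\sigma\ra=N_j$ for all $j$ if and only if the following conditions hold.
\begin{enumerate}
\item For each $j$, the group $N_j$ is finitely generated and $f_j,g$ satisfy a relation modulo $M$.
\item For some $\sigma_0\in M$, no $f_j$ has a common fixed point with $g^{\sigma_0}$.
\end{enumerate}
\end{theorem}

For piecewise linear groups the conditions become explicit. Let $\Lambda$ be a non-trivial multiplicative group of positive reals and let $A\subseteq\R$ be a $\Z[\Lambda]$-module containing $1$. The \emph{Bieri--Strebel group} $G(A,\Lambda)$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with slopes in $\Lambda$ and finitely many breakpoints, all in $A$ \cite{BS}. The finitely generated ones include $F_n=G(\Z[\frac1n],\la n\ra)$, where $F_2=F$, and the groups of Stein \cite{St} and Cleary \cite{Cl}.

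\begin{corollary}\label{cor:PL}
Let $G=G(A,\Lambda)$ be finitely generated. Then $G$ is locally moving and $M=[G,G]$. Let $f_1,\dots,f_r,g\in G$ be non-trivial. There is $\sigma\in G$ such that every $\la f_j,g^\sigma\ra$ contains $[G,G]$ if and only if the following conditions hold.
\begin{enumerate}
\item If $g$ has slope $1$ at $0^+$, then no $f_j$ does, and likewise at $1^-$.
\item Either $g$ has no fixed point, or some point is moved by every $f_j$.
\end{enumerate}
\end{corollary}

For $G=F$, Corollary \ref{cor:PL} contains the main theorems of both \cite{G32} and \cite{Gspread}. Note that (2) always holds for $r=1$. Thus the element $g$ in \cite{G32} can be taken from any non-trivial conjugacy class with image $(c,d)$.

Theorem \ref{thm:tuples} also determines the minimal number of generators $d(G)$. The formula resembles the one of Lucchini and Menegazzo \cite{LuM} for finite groups with a unique minimal normal subgroup.

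\begin{corollary}\label{cor:rank}
Let $G$ be a locally moving group and let $N\leq G$ be a finitely generated subgroup containing $M$. Then $d(N)=d(N/M)+1$ if $N/M$ is free, and $d(N)=d(N/M)$ otherwise.
\end{corollary}

For example, the abelianization of $F_n$ is $\Z^n$ \cite{Br}. Hence a finitely generated normal subgroup of $F_n$ whose image has rank $m\geq1$ needs exactly $\max\{2,m\}$ generators. By Theorem \ref{thm:tuples}, any $n$ elements of $F_n$ whose images form a basis of $\Z^n$ have conjugates which generate $F_n$.

The characterization of finite $\frac32$-generated groups carries over as well.

\begin{corollary}\label{cor:32}
A finitely generated locally moving group $G$ is $\frac32$-generated if and only if all of its proper quotients are cyclic. In that case, if some element with no fixed point generates $G$ modulo $M$, then $G$ has infinite uniform spread. Otherwise $G$ has spread exactly $1$.
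\end{corollary}

Both cases occur in $F$. The subgroup $\pi^{-1}(\la(c,d)\ra)$ has infinite uniform spread if $cd<0$ and spread $1$ if $cd>0$. (That it is $\frac32$-generated already follows from \cite{G32}.) Remark \ref{rem:sharp} shows that Theorem \ref{thm:tuples} fails if one only assumes that $G$ acts minimally and $G_c\neq1$.

The proofs use no tree-diagrams and none of the generation criteria mentioned above. We first conjugate the generators so that on some interval they are close to a model, in which the given relation traces a closed path. This path lets us read off, inside the subgroup, small conjugations made later. We then use such conjugations to store the missing generators. Storing many elements on disjoint translates of a set and recovering their commutators is an idea of B.~H.~Neumann and H.~Neumann \cite{NN}. It was applied to vigorous groups by Bleak, Elliott and Hyde \cite{BEH}.

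\section{Preliminaries}

\subsection{Homeomorphisms of the interval}

All homeomorphisms are increasing and act on the right. We write $f^g=g^{-1}fg$ and $[f,g]=f^{-1}f^g$. The \emph{support} of an element or a group is the open set of points it moves. An \emph{orbital} of $f$ is a component of $\supp f$. For a group $H$ and an open set $O$, we let $H_O$ be the subgroup of elements supported in $O$. We write $I\Subset J$ if $I$ has compact closure in $J$. The homeomorphisms of $(0,1)$ form a topological group under uniform convergence.

We use three elementary facts without reference. First, if a group has no fixed point in an interval which it preserves, then each of its orbits there approaches both ends. Second, a homeomorphism of an open interval which moves every point to the right is conjugate to $x\mapsto x+1$, and the conjugating map can be prescribed on a fundamental domain. Third, let $h$ be a continuous increasing map from a finite union of compact subintervals of an open interval $B$ into $B$, with $xh>x$. Then $h$ extends, by linear interpolation, to a homeomorphism of $B$ which moves every point to the right.

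\begin{lemma}\label{lem:compress}
Let $H$ be a group of homeomorphisms of $(0,1)$. Let $I$ be an open interval which meets every $H$-orbit, and assume that $H_c$ has no fixed point in $I$. Then every compact subset of $(0,1)$ is mapped into $I$ by some element of $H$.
\end{lemma}

\begin{proof}
The fixed set of $H_c$ is $H$-invariant and misses $I$, so it is empty. Given $x<y$, choose $h\in H_c$ with $xh>y$. Since $h$ is compactly supported, the intervals $[x,y]h^n$ converge to a point of $(0,1)$. Some element of $H$ maps a neighborhood of that point into $I$.
\end{proof}

\subsection{Locally moving groups}

From now on $G$ is a locally moving group. The next two lemmas are standard.

\begin{lemma}\label{lem:dense}
For every open interval $I$, the group $[G_I,G_I]$ has no fixed point in $I$, and $M_I$ is dense in the group of all homeomorphisms supported in $I$.
\end{lemma}

\begin{proof}
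Let $x\in I'\Subset I$, where $I'$ is an open interval. Choose $h\in G_{I'}$ moving $x$, an interval $V\subseteq I'$ around $x$ with $Vh\cap V=\emptyset$, and $h'\in G_V$ moving $x$. Then $[h',h]\in M_I$ moves $x$. This proves the first claim and shows that $M$ is locally moving. In particular, for $x<y$ and small $\varepsilon>0$, some element of $M$ supported in $(x-\varepsilon,y+\varepsilon)$ maps $x$ into $(y,y+\varepsilon)$.

Now let $x_1<\dots<x_n$ and $y_1<\dots<y_n$ be points of $I$. Using $M_I$, first move all the $x_i$ to the left of $y_1$. Then, for $i=n,\dots,1$, move the $i$th point close to $y_i$ while fixing the others. By monotonicity, density follows.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $h\in M$, let $C$ be a compact interval and let $W$ be an open interval containing $C\cup Ch$. Then some element of $M_W$ coincides with $h$ on $C$.
\end{lemma}

\begin{proof}
Let $[x,y]$ be the convex hull of $C\cup Ch$. By Lemma \ref{lem:dense}, some $\mu\in M_{(0,x)}M_{(y,1)}$ maps $\supp h$ into $W$. Take $h^\mu$.
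\end{proof}

\begin{lemma}\label{lem:approx}
Let $g\in G$. Let $\hat g$ be a homeomorphism which coincides with $g$ outside finitely many orbitals of $g$, and which on each of these orbitals moves all points in the same direction as $g$. Then $\hat g$ is a limit of conjugates $g^\sigma$, $\sigma\in M$, which have the same fixed points as $g$.
\end{lemma}

\begin{proof}
We have $\hat g=g^\varphi$ for a homeomorphism $\varphi$ supported in these orbitals. Approximate $\varphi$ on each of them by Lemma \ref{lem:dense}.
\end{proof}

\subsection{Storing commutators}

Let $J$ be an open interval and suppose that $Jp$ lies to the right of $J$. For $f,f'$ supported in $J$, comparing supports gives
\begin{equation}\label{eq:comm}
[f,f']=\big[\,[f,p]^{-1},\ [f',p]^{p^{-1}}\big].
\end{equation}

\begin{lemma}\label{lem:store}
There are a finite set $\Phi\subseteq M$ and an open interval $J\subseteq\supp\la\Phi\ra$ with the following property. For all $f_1,\dots,f_n\in G_J$ there is $\rho\in M$, supported in $\supp\la\Phi\ra$, such that $\la\Phi,\Phi^\rho\ra$ contains $\rho$ and all the commutators $[f_i,f_j]$.
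\end{lemma}

\begin{proof}
Choose $J\Subset(0,1)$ and $p\in M$ such that $\ol Jp$ lies to the right of $\ol J$. By Lemma \ref{lem:cut} there is $q\in M$ which is trivial on $J$ and coincides with $p$ on $Jp$. Let $I\Subset(0,1)$ be an interval containing the supports of $p$ and $q$, and let $e\in M$ map $I$ to the right of $I$. Put $\Phi=\{p,q,e\}$.

Given $f_1,\dots,f_n$, let $c_i=[f_i,p]$ and $\rho=\prod_{i=1}^nc_i^{e^i}$. The $i$th factor is supported in $Ie^i\subseteq\supp e$, and these intervals are disjoint. The group $\Gamma=\la\Phi,\Phi^\rho\ra$ contains $[q^{e^i},\rho]=[q,c_i]^{e^i}$. Moreover,
$$[q,c_i]=(c_i^{-1})^qc_i=(f_i^{-1})^{p^2}f_i\cdot f_i^{-1}f_i^p=(c_i^{-1})^p .$$
Hence $\Gamma$ contains every $c_i$, and therefore $\rho$. By \eqref{eq:comm} it contains every $[f_i,f_j]$.
\end{proof}

Note that $\Phi$ does not depend on $n$.

\section{Subgroups whose generators admit a frame}

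In this section we describe the position into which the generators will be conjugated. Let $k\geq2$. We consider words, not necessarily reduced, in the letters $t_1^{\pm1},\dots,t_k^{\pm1}$. For a tuple $\bs=(s_1,\dots,s_k)$ of homeomorphisms, $w(\bs)$ is the value of the word $w$. We always write
$$a=s_1,\qquad b=s_k,\qquad \bs^\tau=(s_1,\dots,s_{k-1},s_k^\tau).$$

\begin{definition}\label{def:frame}
Let $\bs$ be a $k$-tuple of homeomorphisms of an open interval $X$, and let $w$ be a reduced word which begins with $t_k^{\pm1}$. A \emph{$w$-frame} for $\bs$ consists of open intervals $U\Subset W\Subset Z\Subset X$, a compact interval $D\subseteq Z\setminus\ol W$ with interior $D^\circ$, and a word $z$, subject to the following conditions. The word $z$ begins with $t_1$, ends with $t_k^{\pm1}$ and represents an element of the normal closure of $w$. In addition:
\begin{enumerate}
\item[(F1)] $a$ and $b$ move every point of $\ol Z$ to the right.
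\item[(F2)] $\ol U z(\bs)\subseteq W$, and $\ol W\omega(\bs)\subseteq Z\setminus\ol W$ whenever $\omega$ is $t_k^{\pm1}$, a non-empty prefix of $w$, or a non-empty proper prefix of $z$.
\item[(F3)] There is $o\in D$ such that $os_i^{\pm1}\in D^\circ$ for all $i$.
\item[(F4)] For each $x\in D$ there are $l,m,n\in\Z$ such that $xa^l$ and $xa^lb^m$ lie in $D^\circ$ and $xa^lb^ma^n\in U$.
\item[(F5)] There are $d_1<d_2<d_3$ in $D$ such that $d_1a<d_2$, $d_3b<d_3a$, $d_3b\in D^\circ$, and $xb>xa$ for all $x\in[d_1,d_2]$.
\end{enumerate}
\end{definition}

These conditions are invariant under a change of coordinates, and involve only the restrictions of the $s_i^{\pm1}$ to $\ol Z$. They are also open: a $w$-frame for $\bs$ is a $w$-frame for every tuple close enough to $\bs$. For (F4) this follows from the compactness of $D$.

\begin{lemma}\label{lem:model}
Let $w$ be a reduced word which begins with $t_k^{\pm1}$. There is a tuple $\bs$ of homeomorphisms of $\R$, each moving every point to the right, such that $xa=x+1$ and $\bs$ has a $w$-frame in which $W$ has length less than $1$.
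\end{lemma}

\begin{proof}
Take a basis of a free subgroup of rank $k$ of $\mathrm{PSL}_2(\R)$. The non-trivial elements of this subgroup have only countably many fixed points on the circle, so some point has trivial stabilizer. Lift the basis to homeomorphisms of $\R$ which move every point to the right. After a change of coordinates we get a tuple $\bs'$ such that $xs_1'=x+1$ and no non-empty reduced word in $\bs'$ fixes $0$.

Choose $L$ such that the images of $0$ under all prefixes of $w$, evaluated at $\bs'$, lie in $(-L,L)$. Choose an integer $n$ larger than $L+Ls_i'$ for all $i$. Let $a=s_1'$, and for $i\geq2$ and $x\in[-L,L]$ define
$$xs_i=xs_i',\qquad (x+n)s_i=xs_i'+n .$$
Let $z=t_1^nwt_1^{-n}w^{-1}$. Then $z(\bs)$ is the identity near $0$. The images of $0$ under the non-empty proper prefixes of $z$ are its images under the words
$$t_1^i\ \ (1\leq i\leq n),\qquad \omega t_1^n,\qquad wt_1^i\ \ (0\leq i<n),\qquad\omega,$$
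evaluated at $\bs'$, where $\omega$ runs over the non-empty prefixes of $w$. These words are non-trivial in the free group, since $w$ begins with $t_k^{\pm1}$. So none of these images is $0$. Let $W=(-\delta,\delta)$ and $U=(-\frac\delta2,\frac\delta2)$, with $0<\delta<\frac12$ so small that $z(\bs)$ is the identity on $\ol W$, and $b$ and the prefixes in (F2) map $\ol W$ off itself.

Let $D=[2n,2n+10]$. For $1<i<k$ let $s_i$ act on $D$ by $x\mapsto x+1$. Let
$$xb=x+2\ \text{ on }[2n,2n+2],\qquad xb=x+\tfrac\delta2\ \text{ on }[2n+5,2n+10].$$
Extend $s_2,\dots,s_k$ to homeomorphisms of $\R$ which move every point to the right, and take $Z$ large. Then (F1) and (F2) hold. Condition (F3) holds with $o=2n+7$, and (F5) holds with $(d_1,d_2,d_3)=(2n,2n+2,2n+5)$. For (F4), a power of $a$ takes $x$ into $[2n+5,2n+6)$, and a power of $b$ then takes it into $U+2n+7$.
\end{proof}

\begin{definition}\label{def:framed}
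Let $K_1,\dots,K_r\leq G$ and $g\in G$. The system $(K_1,\dots,K_r;g)$ is \emph{framed} if the following conditions hold.
\begin{enumerate}
\item No $K_j$ has a common fixed point with $g$.
\item For each $j$ there are a tuple $\bs_j$, a word $w_j$ with $w_j(\bs_j)\in M$, and a $w_j$-frame $(U_j,W_j,Z_j,D_j,z_j)$ for $\bs_j$. The last entry of $\bs_j$ is $g$ or $g^{-1}$, and the other entries generate $K_j$.
\item The intervals $Z_j$ are pairwise disjoint, and each $W_i$ is either contained in or disjoint from each $\supp K_j$.
\end{enumerate}
\end{definition}

For the rest of this section we fix a framed system. We put
$$P_j=\la K_j,g\ra,\qquad\Omega=W_1\cup\dots\cup W_r .$$
Note that $\Omega\subseteq\supp g$, and that $\Omega$ misses every $\ol{Z_j}\setminus W_j$.

We mark a point $v_j\in U_j$ as follows, omitting the index $j$. By (F5), the element $ba^{-1}$ moves $[d_1,d_2]$ to the right and $d_3$ to the left. Let $\gamma$ be its least fixed point in $[d_1,d_3]$. Apply (F4) to $\gamma$ and let $v=\gamma a^lb^ma^n$.

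\begin{lemma}\label{lem:stable}
Let $\tau\in M_\Omega$. Then $(K_1,\dots,K_r;g^\tau)$ is framed, with the same frames and the same points $v_j$. Moreover, $z_j(\bs_j^\tau)$ coincides with $z_j(\bs_j)\tau$ on $U_j$.
\end{lemma}

\begin{proof}
We omit the index $j$. The elements $g$ and $g^\tau$ have the same fixed points, and $w(\bs^\tau)\in M$ because $\bs^\tau$ and $\bs$ agree modulo $M$. The element $\tau$ preserves $W$ and fixes $\ol Z\setminus W$ pointwise. This gives (F1), and shows that $\ol W\omega(\bs^\tau)=\ol W\omega(\bs)$ for the words $\omega$ in (F2).

Since $z$ begins with $t_1$, its proper prefixes act on $\ol W$ in the same way for $\bs^\tau$ and for $\bs$. The last letter of $z$ acts as $\tau^{-1}b^{\pm1}\tau$ on points fixed by $\tau$. Hence $z(\bs^\tau)=z(\bs)\tau$ on $\ol W$, which proves (F2) and the last claim.

Conditions (F3)--(F5) and the definition of $v$ use powers of $b$ only to pass from a point of $D$ to a point of $D$. So they are not affected by $\tau$.
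\end{proof}

Conjugating $g$ by an element supported near a finite set $E$ changes only those steps of an orbit which start or end near $E$. This suggests the following notion. An \emph{$E$-path for $P_j$} is a finite sequence of points, each obtained from the previous one by a \emph{step} of one of two kinds. A step applies either an element of $K_j$, or a power of $g$. In the second case its initial and terminal points must both lie outside $E$.

\begin{lemma}\label{lem:paths}
Let $E\subseteq\Omega$ be finite, and let $x$ be a point with $x\notin E$ or $x\in\supp K_j$. Let $C$ be the set of endpoints of $E$-paths for $P_j$ which start at $x$. Then every point of the orbit $v_jP_j$ is an accumulation point of $C$.
\end{lemma}

\begin{proof}
We omit the index $j$. The set $C\setminus E$ is non-empty, since $xK$ is infinite if $x\in\supp K$. Suppose that $\zeta=\sup(C\setminus E)<1$. As $P$ has no fixed point, some $h\in K\cup\{g^{\pm1}\}$ moves $\zeta$ to the right. Choose $y\in C\setminus E$ with $yh>\zeta$. The points $yh^n$, $n\geq1$, are distinct and larger than $\zeta$. One of them is outside $E$ and hence lies in $C\setminus E$, a contradiction. Thus $\sup C=1$, and similarly $\inf C=0$.

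It follows that some step between two points of $C$ crosses the point $o$ of (F3). After splitting steps in $K$, we may assume that it has the form $y\mapsto ys_i^m$. Some point of $y\la s_i\ra$ then lies between $o$ and $os_i$, and hence in $D$. Since $D\cap E=\emptyset$, this point belongs to $C$.

By (F1) and (F5), a power of $a$ now takes us to a point $y'\in C\cap[d_1,d_2]$. The points $y'(ba^{-1})^n$ increase strictly to $\gamma$. They and their images under $b$ lie in $D$, so they belong to $C$. Thus $\gamma$ is an accumulation point of $C$.

Each element of $K\cup\{g^{\pm1}\}$ maps all but finitely many points of $C$ into $C$. Hence the set of accumulation points of $C$ is $P$-invariant. It contains $\gamma P=vP$.
\end{proof}

\begin{corollary}\label{cor:compress}
The set $v_jP_j\cap U_j$ is infinite. If an open interval $I$ meets $v_jP_j$, then every compact subset of $(0,1)$ is mapped into $I$ by some element of $P_j$.
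\end{corollary}

\begin{proof}
By Lemma \ref{lem:paths} with $E=\emptyset$, every $P_j$-orbit accumulates at $v_j$. This gives the first claim. For the second, after translating and shrinking $I$ we may assume that $v_j\in I\subseteq W_j$. Then $I$ meets every orbit, and $w_j(\bs_j)\in M$ moves every point of $I$ by (F2). Apply Lemma \ref{lem:compress}.
\end{proof}

\section{Proof of the main theorems}

The main theorems will be deduced from the following proposition.

\begin{proposition}\label{prop:main}
Let $(K_1,\dots,K_r;g)$ be framed, and assume that each $N_j=\la K_j,g\ra M$ is finitely generated. Then there is $\sigma\in M$ such that $\la K_j,g^\sigma\ra=N_j$ for all $j$.
\end{proposition}

\begin{proof}
Replacing $g$ by an $M$-conjugate does not change the groups $N_j$. We conjugate three times. The first conjugation closes the paths traced by the words $z_j$. The second puts copies of the set $\Phi$ of Lemma \ref{lem:store} into our subgroups, and the third stores the missing generators.

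\medskip\noindent\emph{Step 1: closing the paths.}
We have $z_j(\bs_j)\in M$. By (F2) and Lemma \ref{lem:cut}, some element of $M_{W_j}$ coincides with $z_j(\bs_j)^{-1}$ on $\ol{U_j}z_j(\bs_j)$. Conjugate $g$ by the product of these $r$ elements. By Lemma \ref{lem:stable}, we may thus assume that $z_j(\bs_j)$ is the identity on $U_j$ for all $j$. Applying the lemma again, we get
\begin{equation}\label{eq:read}
z_j(\bs_j^\eta)=\eta\quad\text{on }U_j,\qquad\text{for every }\eta\in M_\Omega .
\end{equation}

\medskip\noindent\emph{Step 2: choosing points and paths.}
Let $\Phi$ and $J$ be as in Lemma \ref{lem:store}. Since $M$ is perfect, there are $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n\in M$ such that
$$\Phi\subseteq\la[\alpha_1,\beta_1],\dots,[\alpha_n,\beta_n]\ra .$$
Call a pair $(j,i)$ \emph{linked} if $W_i\subseteq\supp K_j$. By (F1), every pair $(j,j)$ is linked. A \emph{task} is a quadruple $(j,i,x,m)$, where $(j,i)$ is linked, $x\in\{v_i,v_ig\}$ and $1\leq m\leq n$. Assign two indices to each task, using each of the indices $1,\dots,L$ exactly once. When an index $l$ is under discussion, $(j,i,x,m)$ denotes its task.

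By Corollary \ref{cor:compress} we can choose pairwise disjoint open intervals $I_1,\dots,I_L$ such that $I_l\Subset U_j\setminus\{v_j\}$ and $I_l$ meets $v_jP_j$.

The elements $w_j(\bs_j^\eta)$, $\eta\in M_\Omega$, are all supported in one compact interval. Indeed, such an element agrees with $w_j(\bs_j)$ at every point whose images under the prefixes of $w_j$ avoid $\Omega$. By Corollary \ref{cor:compress} there is a word $\omega$ such that $\omega(\bs_j)$ maps this compact interval into $I_l$. Let $c_l$ be the word $\omega^{-1}w_j\omega$. Then $c_l(\bs_j^\eta)$ is supported in $I_l$ for all $\eta\in M_\Omega$ close enough to the identity. Also, $\supp c_l(\bs_j)$ contains the point $v_j\omega(\bs_j)$ of $v_jP_j$.

Let $E_0=\{v_1,\dots,v_r\}$. For $l=1,\dots,L$ in turn we choose a point $u_l\in I_l$ and put $E_l=E_{l-1}\cup\{u_l\}$. Note that $v_i\in\supp K_j$, and that $v_ig\notin\Omega$ by (F2). So Lemma \ref{lem:paths} applies, and infinitely many points of $\supp c_l(\bs_j)$ can be reached from $x$ by $E_{l-1}$-paths for $P_j$. Choose $u_l$ among them, lying on none of the paths chosen earlier. Choose an $E_{l-1}$-path from $x$ to $u_l$ without repeated points, and let $h_l\in P_j$ be the product of its steps. By construction,
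\begin{itemize}
\item[$(*)$] on the $l$th path, no step by a power of $g$ starts or ends in $E_L$, except that the last step may end at $u_l$.
\end{itemize}

Let $V_i\subseteq U_i$ be a small open interval around $v_i$. Put $V(v_i)=V_i$ and $V(v_ig)=V_ig$, and let $O_l=V(x)h_l$. Let $O$ be the union of all the $V_i$ and all the $O_l$. For $\eta\in M_O$, let $h_l[\eta]$ be obtained from $h_l$ by replacing each step $g^e$ by $(g^\eta)^e$.

As the $V_i$ shrink, $O$ shrinks to $E_L$ and all elements of $M_O$ become uniformly close to the identity. Hence we can fix the $V_i$ so that the following hold for all $l$ and all $\eta\in M_O$.
\begin{enumerate}
\item[(a)] $O_l\subseteq I_l$, and $I_l$ is disjoint from $V_1,\dots,V_r$.
\item[(b)] $c_l(\bs_j^\eta)$ is supported in $I_l$ and maps $O_l$ off itself.
\item[(c)] On $V(x)$, the element $h_l[\eta]$ coincides with $h_l$ or with $h_l\eta$.
\end{enumerate}
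Here (b) uses that $c_l(\bs_j)$ moves $u_l$, and (c) follows from $(*)$.

\medskip\noindent\emph{Step 3: obtaining copies of $\Phi$.}
By Lemma \ref{lem:dense} there is $\mu_i\in M$ which maps the supports of all the $\alpha_m$ and $\beta_m$ into $V_i$ and satisfies $v_i\in J\mu_i$. Let $\Phi_i=\Phi^{\mu_i}$.

Consider a task $(j,i,x,m)$ with indices $l$ and $l'$. Let $\alpha,\beta$ be the conjugates of $\alpha_m,\beta_m$ by $\mu_i$ if $x=v_i$, and by $\mu_ig$ if $x=v_ig$. They are supported in $V(x)$. Define
$$\tau_l=\alpha^{h_l}\in M_{O_l},\qquad\tau_{l'}=\beta^{h_{l'}}\in M_{O_{l'}},$$
and let $\tau=\tau_1\cdots\tau_L$.

\medskip\noindent\textbf{Claim.} \emph{Let $\rho\in M$ be supported in $V_1\cup\dots\cup V_r$ and let $(j,i)$ be linked. Then $H=\la K_j,g^{\tau\rho}\ra$ contains $\Phi_i$ and $\Phi_i^\rho$.}

\medskip
Put $\eta=\tau\rho$ and consider a task $(j,i,x,m)$, with $l,l',\alpha,\beta$ as above. By (b), one of the elements $c_l(\bs_j^\eta)^{\pm1}$ maps $O_l$ to the right of $O_l$. Call it $c$. It lies in $H$ and is supported in $I_l$. By \eqref{eq:read} and (a), the element $z_j(\bs_j^\eta)\in H$ coincides with $\tau_l$ on $I_l$. Hence $H$ contains
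$$[c,z_j(\bs_j^\eta)]=[c,\tau_l]=(\tau_l^{-1})^c\,\tau_l .$$
The first factor on the right is supported to the right of $O_l$. By (c), the element $h_l[\eta]\in H$ maps $V(x)$ onto $O_l$, and coincides there with $h_l$ or with $h_l\tau_l$. In both cases its inverse conjugates $\tau_l$ to $\alpha$. Therefore $H$ contains an element $\alpha'\alpha$, with $\alpha'$ supported to the right of $V(x)$.

In the same way, using $l'$ and the opposite direction, $H$ contains an element $\beta'\beta$ with $\beta'$ supported to the left of $V(x)$. So $H$ contains $[\alpha'\alpha,\beta'\beta]=[\alpha,\beta]$.

Letting $m$ and $x$ vary, we see that $H$ contains $\Phi_i$ and $\Phi_i^g$. The elements of $\Phi_i^g$ are supported outside $\Omega$, so they commute with $\eta$. Conjugating them by $(g^\eta)^{-1}=\eta^{-1}g^{-1}\eta$ shows that $H$ contains $\Phi_i^\eta=\Phi_i^\rho$. The claim is proved.

\medskip\noindent\emph{Step 4: storing the generators.}
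Let $Q_j=\la K_j,g^\tau\ra$. The group $N_j=Q_jM$ is finitely generated. Hence $N_j=\la Q_j,\Sigma_j\ra$ for a finite set $\Sigma_j$ of commutators of elements of $G_c$. By Lemma \ref{lem:stable} and Corollary \ref{cor:compress}, some element of $Q_j$ maps the supports of these finitely many elements of $G_c$ into the neighborhood $J\mu_j$ of $v_j$. After conjugating $\Sigma_j$ by it, we may assume that $\Sigma_j$ consists of commutators of elements of $G_{J\mu_j}$. Lemma \ref{lem:store} then gives $\rho_j\in M_{V_j}$ such that
\begin{equation}\label{eq:rho}
\{\rho_j\}\cup\Sigma_j\subseteq\la\Phi_j,\Phi_j^{\rho_j}\ra .
\end{equation}

Let $\sigma=\tau\rho_1\cdots\rho_r$ and fix $j$. Let $\rho$ be the product of the $\rho_i$ for which $(j,i)$ is linked, and let $\rho'$ be the product of the others. By the Claim and \eqref{eq:rho}, the group $H=\la K_j,g^{\tau\rho}\ra$ contains $\rho$ and $\Sigma_j$. So it contains $g^\tau$, and hence $H=N_j$. By Definition \ref{def:framed}(3), the element $\rho'$ commutes with $K_j$. Therefore $\la K_j,g^\sigma\ra=H^{\rho'}=N_j$.
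\end{proof}

It remains to conjugate the given elements into framed position. Note that if a tuple satisfies a relation modulo $M$, then it satisfies one which begins with $t_k^{\pm1}$: conjugate the relation by a large power of $t_k$.

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Suppose that the $\sigma_i$ exist. Then $N$ is finitely generated. Writing a non-trivial element of $M$ as a word in the $g_i^{\sigma_i}$ gives a relation modulo $M$.

For the converse, we may replace each $g_i$ by any of its $M$-conjugates. We first arrange that the $g_i$ have no common fixed point and that they all move some point $o$. The group $N$ has no fixed point and is generated by the $g_i$ together with finitely many compactly supported elements. So there are $x<y$ in $(0,1)$ such that $(x,y)$ contains all common fixed points of the $g_i$ and meets every $\supp g_i$. Fix $o\in(x,y)$, and let $g_i$ move $x$ and $g_{i'}$ move $y$. Using Lemma \ref{lem:dense}, we conjugate by elements of $M_{(x,y)}$, which does not change the fixed points outside $(x,y)$.

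If $i\neq i'$, we make $g_i$ move all points of $[x,o]$, make $g_{i'}$ move all points of $[o,y]$, and make the other elements move $o$. If $i=i'$, we first make $g_i$ move $o$. Its fixed points in $[x,y]$ then form a compact subset of $(x,y)$, and we make each of the other elements move $o$ and all points of this subset.

Choose signs so that all $s_i=g_i^{\pm1}$ move every point of an interval $B\ni o$ to the right. Let $w$ be a relation of $\bs$ modulo $M$ which begins with $t_k^{\pm1}$. Identify $B$ with $\R$, and let $\bs^*$ be the tuple of homeomorphisms of $B$ given by Lemma \ref{lem:model}, with its $w$-frame. Let $C\subseteq B$ be a compact interval containing $\ol Z$ and all the $\ol Z(s_i^*)^{-1}$. Modify each $s_i$ on its orbital containing $B$, so that it coincides with $s_i^*$ on $C$ and still moves every point of the orbital to the right. The modified tuple has a $w$-frame.

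By Lemma \ref{lem:approx} and the openness of the frame conditions, we can replace the $g_i$ by $M$-conjugates with the same fixed points so that $\bs$ has a $w$-frame. Then $(\la g_1,\dots,g_{k-1}\ra;g_k)$ is framed, and Proposition \ref{prop:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Condition (1) is necessary by Theorem \ref{thm:tuples}, and (2) is necessary because $M$ has no fixed point. Conversely, assume (1) and (2), and replace $g$ by $g^{\sigma_0}$. For each $j$ we choose an orbital $B_j$ of $f_j$, an endpoint $e_j$ of $B_j$ and an orbital $A_j$ of $g$. There are two cases.

\emph{Case 1: some orbital of $g$ has $0$ or $1$ as an endpoint.} If $f_j$ has a fixed point, choose $B_j$ with an endpoint $e_j\in(0,1)$. Then $g$ moves $e_j$, and we let $A_j$ be the orbital containing it. If $f_j$ has no fixed point, let $B_j=(0,1)$ and let $A_j$ be an orbital of $g$ with an endpoint $e_j\in\{0,1\}$. Either way, all points of $B_j$ near $e_j$ lie in $A_j$.

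\emph{Case 2: the fixed points of $g$ accumulate at both $0$ and $1$.} Choose $B_j$ and $e_j$ arbitrarily, and let all the $A_j$ be one and the same orbital $A$ of $g$.

Let $\bs_j=(f_j^{\pm1},g^{\pm1})$, with signs chosen so that the first entry moves $B_j$ to the right and the second moves $A_j$ to the right. Let $w_j$ be a relation of $\bs_j$ modulo $M$ which begins with $t_2^{\pm1}$. Let $(a_j^*,b_j^*)$ be the pair given for $w_j$ by Lemma \ref{lem:model}, with frame intervals $W_j^*\subseteq Z_j^*$. Let $C_j\subseteq\R$ be the convex hull of $\ol{Z_j^*}\cup\ol{Z_j^*}(b_j^*)^{-1}$, and let $C_j'$ be the convex hull of $C_j\cup C_jb_j^*$.

We choose a homeomorphism $\theta_j\colon\R\to B_j$ which conjugates $a_j^*$ to the first entry of $\bs_j$. Since $W_j^*$ has length less than $1$, we can make $W_j^*\theta_j$ an arbitrarily small neighborhood of any given point of $B_j$. The boundaries of the sets $\supp f_i$ are nowhere dense. Taking the point outside them, we ensure that $W_j^*\theta_j$ is contained in or disjoint from each $\supp f_i$. Taking it close to $e_j$, we make all of $C_j'\theta_j$ as close to $e_j$ as we wish, since $C'_j$ is covered by a fixed number of fundamental domains of $a_j^*$. We can therefore make the intervals $C_j'\theta_j$ pairwise disjoint, and in Case 1 we can also ensure that $C_j'\theta_j\subseteq A_j$.

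In Case 2, choose fixed points $x<y$ of $g$ such that $(x,y)$ contains $A$ and all the $C_j'\theta_j$. For small $\varepsilon>0$, every $f_j$ moves all points of $[x,x+\varepsilon]\cup[y-\varepsilon,y]$, and $[x+\varepsilon,y-\varepsilon]$ contains all the $C_j'\theta_j$. Conjugate $g$ by an element of $M_{(x,y)}$ which stretches $A$ over $[x+\varepsilon,y-\varepsilon]$. Then $g$ still has no common fixed point with any $f_j$, and for the new orbital we have $C_j'\theta_j\subseteq A_j$.

Now modify $g$ on the orbitals $A_j$, keeping its direction on each of them, so that for every $j$ the second entry of $\bs_j$ coincides with $\theta_j^{-1}b_j^*\theta_j$ on $C_j\theta_j$. This is possible because the $C_j'\theta_j$ are disjoint. For the modified element, $\theta_j$ carries the model frame to a $w_j$-frame for $\bs_j$. By Lemma \ref{lem:approx} and openness, the same is true for an $M$-conjugate $g'$ of $g$ with the same fixed points as $g$. Thus $(\la f_1\ra,\dots,\la f_r\ra;g')$ is framed, and Proposition \ref{prop:main} applies.
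\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Choose $g\in G$ with $G=\la f,g\ra M$. Since $M\neq1$, we can take $g\neq1$. As $G/M$ is not free of rank $2$, the elements $f,g$ satisfy a relation modulo $M$. By Theorem \ref{thm:tuples}, $G=\la f^{\sigma_1},g^{\sigma_2}\ra$ for some $\sigma_1,\sigma_2\in M$. Hence $G=\la f,g^{\sigma_2\sigma_1^{-1}}\ra$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PL}]
The module $A$ is dense in $\R$. For $\lambda\in\Lambda$ with $\lambda<1$ and small $e\in A$ with $e>0$, let $y_{\lambda,e}\in G$ have slopes $\lambda^{-1},1,\lambda$ and breakpoints $\lambda e$ and $1-e$. It has no fixed point in $(0,1)$. If $x\in A$, $\lambda\in\Lambda$ and $I=(x,x+\lambda)\subseteq(0,1)$, then an affine map conjugates $G$ onto $G_I$. Hence $G$ is locally moving, and these groups $G_I$ are finitely generated.

Next we show that $M=[G,G]$. Suppose that $f,f'\in G$ are both trivial near $1$. Their conjugates by the translation by $(1-\lambda)e$ lie in $G_c$ if $e$ is small. For small $e$ this translation coincides with $y_{\lambda,e}$ on the support of $[f,f']\in G_c$. So $[f,f']$ is conjugate in $G$ to an element of $M$, and hence lies in $M$. The same holds if $f,f'$ are both trivial near $0$. Rescaled copies of the $y_{\lambda,e}^{\pm1}$ realize every slope at either endpoint. So $G$ is generated by $G_{(0,1/2)}$, $G_{(1/2,1)}$ and $G_c$, and any two elements of these subgroups commute modulo $M$.

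If (1) or (2) fails, then for every $\sigma$ some $f_j$ has a common fixed point with $g^\sigma$. So both conditions are necessary. Assume that they hold, and let $\Delta=\bigcap_j\supp f_j$. By (1), if the fixed points of $g$ accumulate at an endpoint of $(0,1)$, then $\Delta$ contains all points near that endpoint. By (2), if $g$ has a fixed point, then $\Delta\neq\emptyset$. By Lemma \ref{lem:dense}, some $\sigma_0\in M$ therefore maps the fixed set of $g$ into $\Delta$. (If the fixed set accumulates at both endpoints, stretch an orbital of $g$ over the complement of $\Delta$.)

By Theorem \ref{thm:spread}, it remains to show that $PM$ is finitely generated, where $P=\la f_j,g^{\sigma_0}\ra$. As $P$ is finitely generated and has no fixed point, some compact interval meets every $P$-orbit. By Lemma \ref{lem:dense}, it is contained in an interval $I\Subset(0,1)$ such that $G_I$ is finitely generated, say by $h_1,\dots,h_n$. Let $p\in M$ map $I$ to the right of $I$, and let
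$$H=\la P,\,p,\,[h_1,p],\dots,[h_n,p]\ra\leq PM .$$
By \eqref{eq:comm}, $H$ contains the commutators of the $h_i$. The element $[h_i,p]^{-1}$ acts on $G_I$ by conjugation as $h_i$ does. Hence $[G_I,G_I]\leq H$. By Lemmas \ref{lem:dense} and \ref{lem:compress}, any two elements of $G_c$ are conjugated into $G_I$ by a single element of $H$. So $M\leq H$ and $H=PM$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
A finitely generated subgroup of $G_c$ has a fixed point, so $N$ contains an element outside $G_c$. Its image in $N/M$ has infinite order. Let $d=d(N/M)\geq1$, and choose $d$ elements which generate $N$ modulo $M$. They are non-trivial.

If $N/M$ is not free, then $d\geq2$ and these elements satisfy a relation modulo $M$. So $d(N)=d$ by Theorem \ref{thm:tuples}. If $N/M$ is free, we add a non-trivial element of $M$ to the tuple and get $d(N)\leq d+1$ in the same way. Any $d$ generators of $N$ would map to a basis of $N/M$. The map $N\to N/M$ would then be injective, which it is not.
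\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:32}]
If $G$ is $\frac32$-generated, then its proper quotients are cyclic. Conversely, let $G/M$ be cyclic. Then $G$ is $\frac32$-generated by Theorem \ref{thm:almost}. If $g$ has no fixed point and generates $G$ modulo $M$, then Theorem \ref{thm:spread} applies to $g$ and any finite set of non-trivial elements. So the uniform spread is infinite.

Suppose there is no such $g$, and let $f_1,f_2\in M$ be non-trivial elements with disjoint supports. A common partner would generate $G$ modulo $M$, and so would have a fixed point. That point is also fixed by $f_1$ or by $f_2$, a contradiction.
\end{proof}

A group of homeomorphisms of the line which acts minimally and has a non-trivial compactly supported element shares many properties with locally moving groups (see \cite{BMRT}). We finish by showing that Theorem \ref{thm:tuples} is not one of them. The example is modeled on the Brin--Navas group, which is discussed in \cite{BMRT}.

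\begin{remark}\label{rem:sharp}
Let $\Gamma$ be a non-trivial finitely generated perfect group with a right-invariant total order \cite{Be}. Let $J=(-1,1)$ and $xt=2x$. Choose disjoint open intervals $J_\gamma\subseteq J$, $\gamma\in\Gamma$, ordered like $\Gamma$ and of total length $2$, with $J_1=Jt^{-1}$. Let $\gamma\in\Gamma$ act on $\R$ by mapping each $J_{\gamma'}$ affinely onto $J_{\gamma'\gamma}$ and fixing the complement of $J$. Put $G=\la t,\Gamma\ra$.

The intervals $J(t^{-1}\gamma_1)\cdots(t^{-1}\gamma_m)t^n$, for $m\geq0$ and $n\in\Z$, form a tree under inclusion, in which the children of $J$ are the $J_\gamma$. The group $G$ permutes these intervals transitively. They cover $\R$, and every open interval contains one of them, so $G$ acts minimally. Since $\Gamma$ is perfect, $\Gamma\leq M$. Hence for $1\neq f\in\Gamma$ the elements $t,f$ generate $G$ modulo $M$ and satisfy a relation modulo $M$.

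Nevertheless, $H=\la t,f^\sigma\ra\neq G$ for every $\sigma\in G$. If $0\notin J\sigma$, then $H$ fixes $0$. Otherwise $J\sigma=Jt^n$ for some $n$. Then $f^{\sigma t^i}$ is supported in $Jt^{n+i}$, and its powers map the child $Jt^{n+i-1}$ to pairwise disjoint intervals. So finitely many of these conjugates generate an iterated wreath product of infinite cyclic groups. Thus $H$ is an extension of a locally solvable group by a cyclic group, and cannot contain $\Gamma$.
\end{remark}

\end{document}
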